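\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Tw}{Twist}

\begin{document}

\title[Sum rules]{Sum rules in the boundary of higher rank orbit closures}
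\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be an arithmetic $GL(2,\bR)$--orbit closure of translation surfaces with no rel. A three dimensional component of the boundary of $\cM$ consists of torus covers whose branch points move and collide. We prove two exact identities for these collisions, valid in every genus and every rank at least two. They determine the density of collisions and bound the velocities of the branch points. When collisions depend only on the positions of the branch points, they leave just four possible patterns.

The proofs study cylinder deformations on the boundary through their monodromy on the tangent space of $\cM$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\head{Context.} Wright \cite{Wr} introduced the rank of an orbit closure, and his Cylinder Deformation Theorem became the main tool for classifying orbit closures of rank at least two. The classification is still open. Here is some of what is known.
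\begin{itemize}
\item Each stratum contains finitely many orbit closures of rank at least two \cite{EFW}. In rank two, some of them are not covering constructions \cite{EMMW}.
\item Orbit closures of rank at least $g/2+1$ in genus $g$ are strata or loci of double covers \cite{AW}. Rank and rel obey inequalities depending on the stratum \cite{Ya}.
\item Boundary components of an orbit closure without rel are cylinder rigid \cite{Ap}. Those of rank one and rel one have been used to classify rank two orbit closures in low genus \cite{AA, SY}.
\end{itemize}

Cylinder rigidity concerns one cylinder decomposition at a time. We show that a rank one, rel one locus which bounds an orbit closure without rel also satisfies global identities, in which the genus does not appear.

Our results fall short of the classification. They are necessary conditions, and the absolute bounds in Corollary \ref{C:dense} and Theorem \ref{T:cryst} have extra hypotheses. Theorems \ref{T:main} and \ref{T:bounds} have none.

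\head{Main result.} Throughout, $\cM$ is an affine invariant submanifold of rank at least two, with field of definition $\bQ$ and with no rel. The last condition means that its tangent space injects into absolute cohomology.

Let $\cN$ be a three dimensional boundary component of $\cM$. By this we mean the locus of top level surfaces of a two level boundary divisor of $\cM$ in the space of multi-scale differentials \cite{BCGGM}, when that locus has complex dimension three. A surface $(X,\omega)\in\cN$ may be disconnected. It carries a set $\Sigma=\{z_j\}$ of zeros and marked points, which includes the nodes. Let $2\pi\kappa_j$ be the cone angle at $z_j$.

The locus $\cN$ has rank one and rel one. Scale its rel vector $v\in H^1(X,\Sigma;\bR)$ so that $v(H_1(X,\Sigma;\bZ))=\bZ$. We replace $\cN$ by a connected finite cover which is a manifold, and on which $\Sigma$ is labelled and $v$ is globally defined. There are unique real numbers $v_j$ such that $v$ takes the value $v_j-v_k$ on paths from $z_k$ to $z_j$, and $\sum\kappa_jv_j=0$ on each component of $X$. We call $v_j$ the \emph{velocity} of $z_j$, and
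$$\mu=\sum_j\kappa_jv_j^2$$
the \emph{moment of inertia} of $\cN$.

The periods of the classes $\gamma\in H_1(X,\Sigma;\bZ)$ with $v(\gamma)=0$ form a lattice $\Lambda\subset\bC$. Thus $X$ covers $\bC/\Lambda$, with a total degree $d$ that is constant on $\cN$. All classes with $v(\gamma)=1$ have the same period $t\in\bC/\Lambda$.

The surfaces in $\cN$ with $\Lambda=\bZ[i]$ form finitely many rel leaves. Their metric completion $\cL$ is a closed translation surface, and $t:\cL\to\bC/\bZ[i]$ is an $SL(2,\bZ)$--equivariant branched cover.

\begin{defn}
The points added in completing $\cL$ are \emph{collisions}. We regard them as the singularities of $\cL$. The \emph{order} of a point of $\cL$ is the order of $t$ in $\bC/\bZ[i]$. A \emph{chamber} is a maximal horizontal cylinder of $\cL$. A \emph{wall} is a connected component of the union of the horizontal saddle connections of $\cL$.
\end{defn}

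For $q$ in a chamber, let $a^-(q)$ and $a^+(q)$ be its distances to the bottom and top of the chamber. On walls set $a^\pm=0$. Our main result is

\begin{thm}[The sum rules]\label{T:main}
\leavevmode
\begin{enumerate}
\item Let $W$ be a wall made of $n(W)$ saddle connections. Then
$$\sum_C \operatorname{Area}(C)=\frac{d}{\mu}\,n(W),$$
where the sum is over the chambers adjacent to $W$, and a chamber is counted twice if both its sides lie on $W$.
\item Let $O\subset\cL$ be an $SL(2,\bZ)$--orbit of points of finite order which are not collisions. Then
$$\frac1{|O|}\sum_{q\in O}a^-(q)\,a^+(q)=\frac{d}{12\mu}.$$
\end{enumerate}
\end{thm}

Define the \emph{collision density} $\rho$ to be the total cone angle at the collisions divided by $2\pi\operatorname{Area}(\cL)$.

\begin{cor}\label{C:density}
The collision density is $\rho=2\mu/d$. Every point of $\cL$ with $t=0$ is a collision.
\end{cor}

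\begin{rem}
For $\cM=\cH(2)$ and $\cN=\cH(0,0)$ we have $d=1$, $v_j=\pm\frac12$ and $\mu=\frac12$, and $\cL$ is the square torus with one collision. The first rule reads $2=2$. For the points of order two, the second reads $\frac13(0+\frac14+\frac14)=\frac16$.
\end{rem}

\head{Bounds on velocities.} Collisions have finite order; let $N$ be the largest order that occurs. Let $S$ be the largest difference between two velocities on one component of $X$, and let $\varphi$ be Euler's function.

\begin{thm}\label{T:bounds}
We have
$$S\ge\sum_{n=1}^N\varphi(n)\qquad\text{and}\qquad \frac12\le\frac{\mu}{d}\le\max\left(\frac12,\,N(N-1)\right).$$
In particular $\mu\le 4Sd$.
\end{thm}

The left side of the last inequality is quadratic in the velocities and the right side is linear. This gives bounds independent of both genus and degree.

\begin{cor}\label{C:dense}
Suppose the surfaces in $\cN$ are connected.
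\begin{enumerate}
\item If the points of largest velocity have total cone angle at least $2\pi\beta d$, and so do the points of smallest velocity, then $S\le 8/\beta$.
\item If $\Sigma$ is a union of fibers of $X\to\bC/\Lambda$, then $S\le2$.
\item If there are only two velocities, then $\Sigma$ is the union of two entire fibers of $X\to\bC/\Lambda$.
\end{enumerate}
\end{cor}

For instance, suppose $\Sigma$ consists of two zeros on a connected surface of genus $g$. Then both have order $g-1$, and the surface is a torus cover of degree $g$ which is totally ramified at both.

\head{A crystallographic restriction.} Call $\cN$ \emph{homogeneous} if whether a point of $\cL$ is a collision depends only on $t$.

\begin{thm}\label{T:cryst}
If $\cN$ is homogeneous, then $N\le4$, and the collisions are exactly the points of order at most $N$. According as $N=1,2,3,4$, the ratio $\mu/d$ is $\frac12$, $2$, $6$ or $12$.
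\end{thm}

\head{Background.} Orbit closures are affine invariant submanifolds by \cite{EMM} and algebraic varieties by \cite{Fi}. Three dimensional boundary components are typically found by collapsing cylinders \cite{AW}.

Several ingredients are borrowed. Benirschke, Dozier and Grushevsky \cite{BDG} used monodromy near the boundary to constrain the equations of a linear subvariety, and Lemma \ref{L:residue} is an argument of their kind. The division of cylinders into two families in Lemma \ref{L:two} is a known consequence of the Cylinder Deformation Theorem \cite{Wr, MW, Ap}; we reprove it in the form we need. Rel leaves of torus covers were studied as square-tiled surfaces by Schmoll \cite{Sc} and Duryev \cite{Du}.

The closest earlier result we know to Corollary \ref{C:density} is the exact formula of Chen, M\"oller, Sauvaget and Zagier \cite{CMSZ} for the Siegel-Veech constant of saddle connections joining two zeros in a stratum.

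\head{Organization.} Section \ref{S:mono} sets up the monodromy representation, and Section \ref{S:leaves} computes it near collisions and along chambers. The two sum rules are proved in Sections \ref{S:wall} and \ref{S:orbit}. Sections \ref{S:bounds} and \ref{S:cryst} prove Theorems \ref{T:bounds} and \ref{T:cryst}. Section \ref{S:open} poses two problems.

\section{Monodromy near the boundary}\label{S:mono}

Let $X^\circ$ be $X$ with a small round disc about each $z_j$ removed, and let $\gamma_j$ be the boundary circles. A nearby surface in $\cM$ is topologically $\tilde X=X^\circ\cup Y$. Here $Y$ consists of the lower level together with the discs about those $z_j$ which are not nodes. Let $\tilde\Sigma\subset Y$ be the singularities of $\tilde X$. We identify $H^1(X,\Sigma)$ with the space of classes in $H^1(\tilde X,\tilde\Sigma)$ which vanish on $H_1(Y,\tilde\Sigma)$.

For an oriented closed curve $\alpha$ in $X^\circ$, let $I_\alpha\in H^1(X,\Sigma;\bZ)$ be intersection number with $\alpha$. We normalize the intersection form so that
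$$\langle x,I_\alpha\rangle=x(\alpha).$$
The Dehn twist $D_\alpha$ acts by $x\mapsto x+x(\alpha)I_\alpha$. The arguments below do not depend on which handedness of twist this is. Orient the $\gamma_j$ so that $v=\sum v_jI_{\gamma_j}$.

Let $T\subset H^1(\tilde X,\tilde\Sigma;\bR)$ and $T'\subset H^1(X,\Sigma;\bR)$ be the real tangent spaces of $\cM$ and $\cN$. We use the following known results.

\begin{thm}\label{T:known}
\leavevmode
\begin{enumerate}
\item {\upshape\cite{MW, CW}} $T'=T\cap H^1(X,\Sigma;\bR)$.
\item {\upshape\cite{AEM}, \cite[\S3]{AW}} The images of $T$ and $T'$ in the absolute cohomology of $\tilde X$ and $X$ are symplectic. The intersection form of $\tilde X$ restricts to that of $X$.
\item {\upshape\cite{Be, BDG}} Near a two level multi-scale differential with no horizontal nodes, each branch of the closure of $\cM$ is smooth. Its boundary is defined by linear equations on the top level and, separately, on the lower level.
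\end{enumerate}
\end{thm}

In particular $T$ is symplectic, while the form on the three dimensional space $T'$ has kernel $\bR v$. Set
$$e(x)=\langle x,v\rangle\qquad (x\in T).$$
This functional is nonzero, and it vanishes on $T'$.

The space $T'$ is rational. The plane $T'/\bR v$ has basis $\Re\omega,\Im\omega$, and is a rational subspace of the dual of $\ker v$. This is why $\Lambda$ is a lattice.

If a horizontal prong is labelled at each $z_j$, then each $\gamma_j$ is parametrized by angle. A loop of such labelled surfaces determines a mapping class of $X^\circ$ fixing the boundary. We extend it by the identity on $Y$. For $\ell$ a multiple of every $\kappa_j$, write
$$R^\ell=\prod_j D_{\gamma_j}^{\ell/\kappa_j}.$$

\begin{lem}\label{L:mono}
There is a finite cover $\hat\cN$ of $\cN$, with prongs labelled, such that the mapping class of every loop in $\hat\cN$ preserves $T$. Some $R^\ell$ with $\ell>0$ also preserves $T$. If $g$ is any of these mapping classes and $x\in T$, then $gx-x\in T'$.
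\end{lem}

\begin{proof}
Fix a lower level differential which occurs together with $X$. By Theorem \ref{T:known}(3), we can move $X$ along any path in $\cN$, keep the lower level fixed, and remain in the boundary of $\cM$. There are finitely many prong matchings and finitely many local branches of $\cM$.

On each branch the plumbing parameter $s$ is holomorphic and vanishes exactly on the smooth boundary divisor. So for small $s_0\neq0$, the locus $s=s_0$ in $\cM$ is a covering space of any given compact part of the divisor, of a fixed finite degree. After passing to a finite cover of $\cN$, every loop therefore lifts to a loop in $\cM$ with $s$ constant.

Plumbing attaches $Y$ according to the prongs \cite{BCGGM}. Hence the monodromy of the lifted loop is the mapping class described above. The monodromy of a small loop around the divisor is some $R^\ell$. Monodromy along loops in $\cM$ preserves $T$.

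Finally, $g$ is the identity on $Y$, so $gx-x\in T\cap H^1(X,\Sigma;\bR)=T'$.
\end{proof}

Thus $T$ is a flat bundle over $\hat\cN$, and $v$ is a flat section of it.

\begin{lem}\label{L:residue}
For all $x\in T$,
$$x(\gamma_j)=\frac{\kappa_jv_j}{\mu}\,e(x)\qquad\text{and}\qquad R^\ell x=x+\frac{\ell}{\mu}\,e(x)\,v.$$
\end{lem}

\begin{proof}
By Lemma \ref{L:mono}, the class $\sum_j \kappa_j^{-1}x(\gamma_j)I_{\gamma_j}$ lies in $T'$. It has no absolute periods on $X$, so it equals $\lambda v$ for some $\lambda\in\bR$.

It follows that $\kappa_j^{-1}x(\gamma_j)-\lambda v_j$ depends only on the component of $X$ containing $z_j$. On each component, $\sum x(\gamma_j)=0$ because the $\gamma_j$ bound, and $\sum\kappa_jv_j=0$ by definition. So $x(\gamma_j)=\lambda\kappa_jv_j$. Then $e(x)=\sum v_jx(\gamma_j)=\lambda\mu$, which gives both formulas.
\end{proof}

\section{Rel leaves}\label{S:leaves}

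Normalize $\Lambda=\bZ[i]$, so that $X$ has area $d$. On each component of $X$, integrate $\omega$ from a chosen point $z_k$. This gives the covering $X\to\bC/\bZ[i]$, and sends $z_j$ to $(v_j-v_k)t$.

Except at finitely many torsion values of $t$, points of different velocities on a component have different images. Away from these values we can vary $t$ freely by moving the branch points. There are finitely many covers of degree $d$ with given branch points. So $\cL$ is a finite branched cover of the torus, and collisions have finite order.

Let $\hat\cL$ be the corresponding finite cover of $\cL$ coming from $\hat\cN$. It is branched only over collisions.

Suppose that $t$ approaches a value $t_0$. For each component of $X$, take small disjoint discs in the torus centered at the limiting images of the $z_j$. A \emph{cluster} is the set of $z_j$ lying in one component of the preimage of one disc. If all points of a cluster have the same velocity, then that component is branched over at most one point, and the cluster is a single point. Thus we approach a collision exactly when some cluster contains two different velocities.

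\begin{lem}\label{L:collision}
Consider a collision of $\hat\cL$ of order $n$ and cone angle $2\pi\ell$.
\begin{enumerate}
\item In each cluster the velocities differ by multiples of $n$, and $\sum\kappa_jv_j=0$.
\item A small counterclockwise loop around the collision acts on $T$ by $x\mapsto x\pm(\ell/\mu)e(x)v$. The sign is the same for all collisions.
\end{enumerate}
\end{lem}

\begin{proof}
If $z_j$ and $z_k$ are in one cluster, then $(v_j-v_k)t_0=0$ in $\bC/\bZ[i]$. So $n$ divides $v_j-v_k$.

As $t$ circles $t_0$, the images of the $z_j$ rotate rigidly about the centers of the discs. So along our loop each disc undergoes $\ell$ full twists. Let $\beta_m$ be the components of the preimages of the boundary circles, and let $k_m$ be their degrees. Rigid rotation turns the prongs at each $z_j$ through the angle $2\pi\ell$, and this must be undone to keep them horizontal. Hence the mapping class of the loop is
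$$\Big(R^{-\ell}\prod_m D_{\beta_m}^{\ell/k_m}\Big)^{\pm1},$$
with a universal sign. The exponents are integers since the loop closes up with all prongs labelled.

Let $x\in T$. By Lemmas \ref{L:mono} and \ref{L:residue},
$$x'=\sum_m k_m^{-1}x(\beta_m)I_{\beta_m}\in T'.$$
The classes $\Re\omega$, $\Im\omega$ and $v$ span $T'$ and vanish on every $\beta_m$. So $x'$ is in the kernel of the form on $T'$, and is a multiple of $v$. There is a path joining two points of a cluster, disjoint from the $\beta_m$, on which $v$ is nonzero. Therefore $x'=0$, and Lemma \ref{L:residue} gives (2).

Moreover $0=\langle x,x'\rangle=\sum_m k_m^{-1}x(\beta_m)^2$, so every $x(\beta_m)$ is zero. The sum of the $\gamma_j$ over a cluster is homologous to a sum of curves $\beta_m$. Taking $e(x)=1$ in Lemma \ref{L:residue} completes the proof of (1).
\end{proof}

Next we describe the chambers. Write $y$ for a local real lift of $\Im t$. Every $X\in\cL$ other than a collision is horizontally periodic. Denote the core curves, circumferences and heights of its horizontal cylinders by $\alpha_b$, $c_b$ and $h_b$, so that $\Im\omega=\sum h_bI_{\alpha_b}$.

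\begin{lem}\label{L:two}
Consider a chamber $y_-<y<y_+$, of height $L=y_+-y_-$. On it, $v=\sum\eta_bI_{\alpha_b}$ for nonzero integers $\eta_b$. Let $\cA$ and $\cB$ be the sets of cylinders with $\eta_b>0$ and $\eta_b<0$ respectively.
\begin{enumerate}
\item $h_b=\eta_b(y-y_-)$ on $\cA$, and $h_b=\eta_b(y-y_+)$ on $\cB$.
\item $\sum_{\cA}\eta_bc_b=-\sum_{\cB}\eta_bc_b=d/L$.
\item For each $x\in T$, the ratio $x(\alpha_b)/c_b$ is constant on $\cA$ and constant on $\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
Start at a point of the chamber with $y$ irrational. The imaginary part of the period of a class $\gamma$ lies in $v(\gamma)y+\bZ$. So $v$ vanishes on horizontal saddle connections, and $v=\sum\eta_bI_{\alpha_b}$ with $\eta_b\in\bZ$. Changing $t$ now just shears and stretches the cylinders. Note that $\sum\eta_bc_b=\langle\Re\omega,v\rangle=0$.

Let $\Tw$ be the space of vectors $u=(u_b)$ with $\sum u_bI_{\alpha_b}\in T'$. It corresponds to an isotropic subspace of $T'$, so it has dimension at most two. Hence it has basis $h,\eta$.

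Move to a nearby rational value of $t$. Its real rel orbit and its horocycle orbit are both closed in $\hat\cN$. Their mapping classes are multitwists in the $\alpha_b$, with exponents proportional to $\eta_b/c_b$ and $h_b/c_b$ respectively. Given $x\in T$, put $\theta_b=x(\alpha_b)/c_b$. Lemma \ref{L:mono} shows that the coordinatewise products $\theta\eta$ and $\theta h$ lie in $\Tw$. So multiplication by $\theta$ preserves $\Tw$.

If $e(x)=1$, then $\sum\eta_bc_b\theta_b=1$, so $\theta$ is not constant. The vectors $h,\theta h,\theta^2h$ are dependent and every $h_b$ is positive, so $\theta$ takes exactly two values. This divides the cylinders into two families, and $\Tw$ is spanned by the restrictions of $h$ to the two families.

Thus $\eta_b/h_b$ is constant on each family. The two constants are nonzero and of opposite signs, because $\eta\ne0$ and $\sum\eta_bc_b=0$. So the families are $\cA$ and $\cB$. For arbitrary $x\in T$ we have $\theta h\in\Tw$, which is (3).

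The heights in $\cA$ all vanish at one value of $y$, and those in $\cB$ at another. No collision occurs between these values. At each of them a collision does occur, for a value of $\Re t$ making a saddle connection across a collapsing cylinder vertical. So they are $y_-$ and $y_+$, which is (1). Finally (2) follows from $\sum\eta_bc_b=0$ and $\sum h_bc_b=d$.
\end{proof}

\begin{lem}\label{L:farey}
The numbers $y_-$ and $y_+$ are Farey neighbors. That is, if their denominators are $n_-$ and $n_+$, then $L=1/(n_-n_+)$.
\end{lem}

\begin{proof}
Send $\gamma\in H_1(X,\Sigma;\bZ)$ to the imaginary part of its period, viewed as an affine function of $y$. The image is all of $\bZ+\bZ y$.

Relative homology is generated by horizontal saddle connections and one saddle connection across each cylinder. The former map to zero. By Lemma \ref{L:two}(1), the latter map to integer multiples of the primitive elements $n_-(y-y_-)$ and $n_+(y-y_+)$. These two elements therefore form a basis, and their determinant is $\pm n_-n_+L$.
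\end{proof}

\section{The sum rule for walls}\label{S:wall}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Both sides are multiplied by the degree under a finite cover. So we may assume that $W$ is a wall of $\hat\cL$, at height $y_0$. Let $U$ be a thin neighborhood of $W$ with small discs about the collisions removed. Its boundary consists of a circle about each collision on $W$, and a horizontal closed curve for each side of a chamber on $W$.

The function $y-y_0$ is single valued on $U$. Hence
$$\sigma=\Im\omega-(y-y_0)v$$
is a flat section of $T'$ over $U$. At a base point choose $x\in T$ with $\langle x,\sigma\rangle=0$ and $e(x)=1$.

Let $g$ be the monodromy of a loop in $U$. It is symplectic and fixes $\sigma$, so $gx-x$ is an element of $T'$ orthogonal to $\sigma$. Hence $gx-x\in\Span(\sigma,v)$. Let $B(g)$ be the coefficient of $v$. Since $\sigma$ and $v$ are fixed, $B$ is a homomorphism $\pi_1(U)\to\bR$. It therefore vanishes on the oriented boundary of $U$. Note also that
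$$B(g)=\langle x,gx-x\rangle,$$
and that the two conditions on $x$ are preserved by parallel transport in $U$.

By Lemma \ref{L:collision}(2), a collision of cone angle $2\pi\ell$ contributes $\pm\ell/\mu$, always with the same sign. Exactly $\ell$ horizontal saddle connections leave it to the right. So the collisions contribute $\pm n(W)/\mu$ in total.

Now take a chamber above $W$, of circumference $w$ and height $L$. By Lemma \ref{L:two}(1), $\sigma$ is a positive combination of the $I_{\alpha_b}$ with $b\in\cB$. So $\langle x,\sigma\rangle=0$ and Lemma \ref{L:two}(3) give $x(\alpha_b)=0$ on $\cB$. Then $e(x)=1$ and Lemma \ref{L:two}(2),(3) give $x(\alpha_b)=c_bL/d$ on $\cA$.

Going once around the chamber to the right twists cylinder $b$ exactly $w\eta_b/c_b$ times. Up to a universal sign, the value of $B$ on this loop is
$$\sum_b\frac{w\eta_b}{c_b}\,x(\alpha_b)^2=\frac{wL^2}{d^2}\sum_{\cA}\eta_bc_b=\frac{wL}{d}.$$
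For a chamber below $W$ the roles of $\cA$ and $\cB$ are exchanged, and the value is $-wL/d$. The upper and lower boundary curves of $U$ are oriented in opposite directions. So the chambers contribute $\pm\sum_C\operatorname{Area}(C)/d$ in total.

The two totals cancel, so their absolute values agree.
\end{proof}

\section{The sum rule for closed orbits}\label{S:orbit}

The fundamental group of $SL(2,\bR)/SL(2,\bZ)$ is the braid group on three strands. Its abelianization is generated by the closed horocycle of period one through $\bZ[i]$. The loop which rotates $\bZ[i]$ through $2\pi$ is homologous to $\pm12$ times this horocycle.

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
The $SL(2,\bR)$--orbit of $O$ in $\cN$ is a finite cover of $SL(2,\bR)/SL(2,\bZ)$, with fiber $O$ over $\bZ[i]$. Let $\cO$ be a component of its preimage in $\hat\cN$, with fiber $F$. The map $F\to O$ has constant degree, so we may average over $F$ instead of $O$.

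The symplectic plane $P=\Span(\Re\omega,\Im\omega)$ is flat over $\cO$. Choose $x\in T$ orthogonal to $P$ with $e(x)=1$. For the monodromy $g$ of a loop in $\cO$, the vector $gx-x$ lies in $T'\cap P^\perp=\bR v$. Writing $gx-x=B(g)v$ defines a class $B\in H^1(\cO;\bR)$. We evaluate $B$ on the full preimages of the two loops above.

A component of the preimage of the rotation loop, of degree $\ell$, has mapping class $R^{\pm\ell}$ with a universal sign. By Lemma \ref{L:residue}, the full preimage gives $\pm|F|/\mu$.

A component of the preimage of the horocycle, of degree $w$ and passing through $q\in F$, twists cylinder $b$ exactly $wh_b/c_b$ times. Up to a universal sign, $B$ takes the value $w\lambda$ on it, where $\lambda$ is defined by
$$\sum_b h_b\,\frac{x(\alpha_b)}{c_b}\,I_{\alpha_b}=\lambda v.$$
We claim that $\lambda=a^-(q)a^+(q)/d$.

Suppose $q$ is on a wall. Then $v$ is nonzero on some horizontal saddle connection of $X$. Otherwise real rel would merely twist the cylinders, and would never reach a collision. The left side vanishes on this saddle connection, so $\lambda=0$.

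Suppose $q$ is in a chamber. By Lemma \ref{L:two}(1), the ratio $x(\alpha_b)/c_b$ equals $\lambda/a^-$ on $\cA$ and $-\lambda/a^+$ on $\cB$. Since $a^-+a^+=L$, Lemma \ref{L:two}(2) gives
$$1=e(x)=\sum_b\eta_bx(\alpha_b)=\frac dL\left(\frac{\lambda}{a^-}+\frac{\lambda}{a^+}\right)=\frac{\lambda d}{a^-a^+}.$$
This proves the claim.

The horizontal shear preserves $a^\pm$. So the full preimage of the horocycle gives $\pm\sum_{q\in F}a^-(q)a^+(q)/d$. Full preimages of homologous cycles are homologous, and therefore
$$\frac{|F|}{\mu}=\frac{12}{d}\sum_{q\in F}a^-(q)a^+(q),$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:density}]
Sum the first rule over all walls. The left side becomes $2\operatorname{Area}(\cL)$, and $\sum n(W)=\rho\operatorname{Area}(\cL)$. So $\rho=2\mu/d$.

No integer lies strictly between two Farey neighbors. By Lemma \ref{L:farey}, every point with $t=0$ lies on a wall. If such a point were not a collision, the second rule applied to its orbit would give $0=d/(12\mu)$.
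\end{proof}

\section{Bounds on velocities}\label{S:bounds}

The denominator of the height of a wall divides the order of every collision on it. In particular it is at most $N$.

\begin{lem}\label{L:all}
For each $n\le N$ there is a wall at height $1/n$ modulo $\bZ$.
\end{lem}

\begin{proof}
The group $SL(2,\bZ)$ is transitive on the points of order $N$ in the torus. So there is a collision at height $y_0=1/N$. Move upward from it through successive chambers, meeting walls at heights $y_0<y_1<\cdots$. By Lemma \ref{L:farey}, consecutive heights are Farey neighbors, and they differ by at least $1/N^2$.

A fraction strictly between two Farey neighbors has larger denominator than both. If $y_k<1/n<y_{k+1}$, then $y_k$ would have denominator less than $n$. This is impossible for a number in $(0,1/n)$.
\end{proof}

Let $|W|$ be the total length of a wall $W$. The chambers above $W$ have total circumference $|W|$, and so do those below. Suppose all those above have height $L_+$ and all those below have height $L_-$. Since $d/\mu=2/\rho$, the first sum rule becomes
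\begin{equation}\label{E:wall}
\frac{n(W)}{|W|}=\rho\,\frac{L_-+L_+}{2}.
\end{equation}

\begin{lem}\label{L:top}
Suppose $N\ge2$, and let $W$ be a wall at height $1/N$. Then
$$\rho=2(N-1)\frac{n(W)}{|W|}\le 2N(N-1).$$
\end{lem}

\begin{proof}
The only Farey neighbors of $1/N$ with denominator at most $N$ are $0$ and $1/(N-1)$. So \eqref{E:wall} applies, with $L_-+L_+=1/(N-1)$. Every collision on $W$ has order exactly $N$, so every saddle connection in $W$ has length at least $1/N$.
\end{proof}

\begin{lem}\label{L:cyclo}
Fix a component of $X$, with smallest velocity $v_{\min}$. Summing over its points of $\Sigma$, set
$$f(z)=\sum_j\kappa_jv_j\,z^{\,v_j-v_{\min}}.$$
Then $f$ vanishes at every root of unity of order at most $N$.
\end{lem}

\begin{proof}
Let $n\le N$. By Lemma \ref{L:all}, some collision has order divisible by $n$. By Lemma \ref{L:collision}(1), within each of its clusters the exponents agree modulo $n$ and the coefficients sum to zero.
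\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bounds}]
Apply Lemma \ref{L:cyclo} to a component on which the difference $S>0$ is attained. Its largest velocity is positive, so $f$ has degree exactly $S$. Counting roots gives $S\ge\sum_{n\le N}\varphi(n)$.

Every point with $t=0$ is a collision, so $\rho\ge1$, with equality if $N=1$. Together with $\rho=2\mu/d$ and Lemma \ref{L:top}, this gives the bounds on $\mu/d$.

The number of coprime pairs in $\{1,\ldots,N\}^2$ is $2\sum_{n\le N}\varphi(n)-1$. It is at least $N^2(1-\sum_p p^{-2})\ge N^2/2$, where $p$ runs over the primes. Hence $\mu/d\le N^2\le4S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:dense}]
Under the hypothesis of (1),
$$\mu\ge\beta d\,(v_{\max}^2+v_{\min}^2)\ge\beta dS^2/2.$$
Comparing with $\mu\le4Sd$ gives $S\le8/\beta$.

For generic $t$, two points of $\Sigma$ are in the same fiber exactly when they have the same velocity. An entire fiber has total cone angle $2\pi d$. So in (2) we may take $\beta=1$. Then $S\le8$, which forces $N\le4$, and also
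$$S^2\le 2\mu/d\le\max(1,2N(N-1)).$$
For $N=3$ and $N=4$ this contradicts $S\ge4$ and $S\ge6$ respectively. So $N\le2$ and $S\le2$.

In (3), the normalization of $v$ gives $S=1$. Hence $N=1$ and $\mu=d/2$. Let $2\pi K_1$ and $2\pi K_2$ be the total cone angles at the two velocities. Then $\mu=(K_1^{-1}+K_2^{-1})^{-1}$, and $K_1,K_2\le d$. So $K_1=K_2=d$.
\end{proof}

\section{A crystallographic restriction}\label{S:cryst}

\begin{proof}[Proof of Theorem \ref{T:cryst}]
By homogeneity and $SL(2,\bZ)$--invariance, whether a point is a collision depends only on its order. If there is a wall at some height, then every point of $\cL$ at that height lies on a wall. For $N=1$ the theorem follows from Corollary \ref{C:density}, so assume $N\ge2$.

On a wall at height $1/N$, the collisions are spaced exactly $1/N$ apart. Lemma \ref{L:top} gives
$$\rho=2N(N-1).$$

Suppose $N\ge4$, and let $W$ be a wall at height $1/(N-1)$. Its collisions have order $N-1$, so $n(W)/|W|=N-1$. By Lemma \ref{L:all} there are walls at heights $1/N$ and $1/(N-2)$. The only fraction strictly between these with denominator at most $N$ is $1/(N-1)$. So \eqref{E:wall} applies to $W$, with
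$$L_-+L_+=\frac1{N-2}-\frac1N=\frac{2}{N(N-2)},$$
and gives $\rho=N(N-1)(N-2)$. Comparing the two values of $\rho$ shows that $N=4$.

For $N=2,3,4$ we have found $\rho=4,12,24$. By homogeneity, $\rho$ is the number of points of the torus over which collisions occur. The torus has $1,3,8,12$ points of order $1,2,3,4$. So in each case every point of order at most $N$ is a collision. Finally, $\mu/d=\rho/2$.
\end{proof}

\section{Two open problems}\label{S:open}

\begin{prob}
Is $N\le4$ for every $\cN$, homogeneous or not?
\end{prob}

By Theorem \ref{T:bounds}, any bound of the form $S\le CN$ would give an absolute bound on $N$. Corollary \ref{C:dense} locates the difficulty in the connected case: when $S$ is large, the points of one extreme velocity occupy only a small part of their fiber.

\begin{prob}
Which of the four patterns in Theorem \ref{T:cryst} occur? Does each occur for only finitely many orbit closures of rank two, over all genera and up to covering constructions?
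\end{prob}

The sum rules see only the top level of a degeneration. An answer to the second question would also require control of the lower level.

\end{document}
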